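\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hess}{hess}
\def\F{\mathsf{k}}
\def\A{\mathcal{A}}
\def\m{\mathfrak{m}}
\def\Z{\mathfrak{Z}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}

\title{Jordan type loci of Gorenstein algebras\\ and a Torelli theorem for Hessians
\footnote{\textbf{Keywords}: Artinian Gorenstein algebra, Hessian map, Jordan type, non-Lefschetz locus, symmetric determinantal hypersurface. \textbf{2020 Mathematics Subject Classification}: Primary: 13E10; Secondary: 13H10, 14J70, 14M12.}}
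\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the Artinian Gorenstein algebra whose Macaulay dual generator is a general form of degree $j$ in $n+1$ variables, in characteristic zero. We determine the Jordan type of every element of $\m_A\setminus\m_A^{\,2}$, and describe the locus of linear forms having each type. As in Brill--Noether theory, an explicit expected dimension decides which types occur. Each locus is smooth of that dimension, is irreducible unless it is finite, and has a known degree and closure.\par
We then show that, in four or more variables, any one of the hypersurfaces among these loci determines $A$. Equivalently, a general form is determined up to a scalar by its Hessian, and also by each of its non-constant higher Hessians. For the classical Hessian this proves the conjecture of C.~Ciliberto and G.~Ottaviani in four or more variables and in every degree; the ternary case was known. For odd $j$ it shows that $A$ is determined by its non-Lefschetz locus.
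\end{abstract}

\tableofcontents

\section{Introduction.}

The Jordan type $P_\ell$ of an element $\ell$ of the maximal ideal of an Artinian algebra $A$ records the sizes of the Jordan blocks of multiplication by $\ell$. The Lefschetz properties concern only the generic value of $P_\ell$. In \cite{IMM}, A.~Iarrobino, P.~Macias Marques and C.~McDaniel propose to study the whole set of Jordan types of a given algebra, and in \S 3.5 of that paper they ask about the loci on which $P_\ell$ is constant. In codimension two the possible Jordan types of linear forms on Gorenstein algebras were classified by N.~Altafi, A.~Iarrobino and L.~Khatami \cite{AIK}. In higher codimension there are results for small socle degree or small parts \cite{CG,Al}, and M.~Boij, J.~Migliore, R.~Mir\'o-Roig and U.~Nagel have studied the linear forms that are not weak Lefschetz \cite{BMMN}. See \cite{AIM} for a survey.

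Our first aim is to describe the types and their loci completely for the general graded Gorenstein algebra, in every codimension and socle degree. Let $\F$ be algebraically closed of characteristic zero, let $R=\F[x_0,\ldots,x_n]$, and let $A=R/\Ann F$, where $F$ is a general form of degree $j$. Put
\[
m=\Bigl\lfloor\frac{j-1}{2}\Bigr\rfloor,\qquad h_i=\binom{n+i}{i},\qquad p_i=h_i-h_{i-1}.
\]
For $\ell\in\PP^n=\PP(A_1)$ and $0\le i\le m$, let $\kappa_i(\ell)$ be the dimension of the kernel of $\ell^{j-2i}\colon A_i\to A_{j-i}$. For a sequence $\kappa=(\kappa_0,\ldots,\kappa_m)$ of non-negative integers put
\[
\Z_\kappa=\{\ell\in\PP^n\mid \kappa_i(\ell)=\kappa_i\text{ for all }i\},\qquad
c(\kappa)=\sum_{i=0}^m\binom{\kappa_i+1}{2},
\]
and set $\kappa_{-1}=\kappa_{m+1}=0$.

\begin{theorem}[Jordan types and their loci]\label{BNthm}
Let $n\ge1$, $j\ge3$, and let $F$ be general.
\begin{enumerate}[(i).]
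\item If $\ell\in\Z_\kappa$, then the strings of $\ell$ on $A$ are as follows. For $0\le i\le j/2$ there are $p_i-\kappa_{i-1}-\kappa_i$ strings of length $j+1-2i$, beginning in degree $i$. For $0\le i\le m$ there are $2\kappa_i$ strings of length $j-2i$, half beginning in degree $i$ and half in degree $i+1$. Thus the $\Z_\kappa$ are exactly the loci of constant Jordan type.
\item $\Z_\kappa$ is non-empty if and only if $\kappa_0\le1$ and $c(\kappa)\le n$. It is then smooth of pure dimension $n-c(\kappa)$, and it is irreducible if $c(\kappa)<n$.
\item If $\Z_\kappa$ is non-empty, its closure is the union of the $\Z_{\kappa'}$ with $\kappa'_i\ge\kappa_i$ for all $i$. The closure is normal and Cohen--Macaulay, of degree
\begin{equation}\label{degeq}
\prod_{i=0}^m\Biggl((j-2i)^{\binom{\kappa_i+1}{2}}\prod_{a=0}^{\kappa_i-1}\frac{\binom{h_i+a}{\kappa_i-a}}{\binom{2a+1}{a}}\Biggr).
\end{equation}
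\item Let $\A$ be a local Artinian $\F$-algebra with associated graded algebra $A$, for instance $\A=A$. Every element of $\m_\A\setminus\m_\A^{\,2}$ has the same Jordan type on $\A$ as its initial form has on $A$.
\end{enumerate}
\end{theorem}

Our second aim is to show that these loci remember the algebra. The closures of the loci of codimension one are the hypersurfaces
\[
H_t=\{\ell\mid \ell^{j-2t}\colon A_t\to A_{j-t}\text{ is not bijective}\},\qquad 0\le t\le m.
\]
By T.~Maeno and J.~Watanabe \cite{MW}, $H_t$ is defined by the $t$-th Hessian $\hess^tF$, the determinant of the matrix $(\partial^{\alpha+\beta}F)_{|\alpha|=|\beta|=t}$. Here $\hess^0F=F$, and $\hess^1F$ is the classical Hessian.

\begin{theorem}[Torelli theorem]\label{Torellithm}
Let $n\ge3$ and $1\le t<j/2$, and let $F$ be a general form of degree $j$ in $n+1$ variables. If $G$ is any form of degree $j$ such that $\hess^tG$ and $\hess^tF$ have the same zero set, then $G$ is a scalar multiple of $F$.
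\end{theorem}

When $j$ is odd, $H_m$ is the non-Lefschetz locus of \cite{BMMN}. So a general Gorenstein algebra of odd socle degree and codimension at least four is the only graded Gorenstein quotient of $R$ with its Hilbert function and its non-Lefschetz locus. Taking instead $t=1$, we obtain

\begin{corollary}[The Hessian map]\label{COcor}
For $n\ge3$ and $j\ge3$, the rational map sending a hypersurface of degree $j$ in $\PP^n$ to its Hessian is birational onto its image.
\end{corollary}

C.~Ciliberto and G.~Ottaviani conjectured this for all $n\ge2$ and $j\ge3$, apart from plane cubics, where the map has degree three \cite{CO1}. They showed that the map is generically finite, and proved the conjecture for cubic surfaces. The case $n=2$ is treated by the same authors \cite{CO2} and by V.~Beorchia \cite{Beo}. Corollary \ref{COcor} gives all the remaining cases.

Several ideas used here come from earlier work. Jordan types are read from the ranks of higher and mixed Hessians in \cite{GZ,CG,Al}. The rank strata of the Hessian of a general cubic were studied by A.~Adler and S.~Ramanan for threefolds \cite{AR}, and by D.~Bricalli, F.~Favale and G.~P.~Pirola in all dimensions \cite{BFP}; their results on dimension and smoothness are the precursors, for $j=3$, of Theorem \ref{BNthm}(ii). The description of a symmetric determinantal hypersurface by its cokernel sheaf and its nodes is due to F.~Catanese \cite{Cat}; see also \cite{Bea}.

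\subsubsection*{Detailed Overview.}
In \S\ref{petrisec} we introduce an analogue of the Petri condition for a pair $(F,\ell)$. The key point is that it fails only in codimension greater than $n$ (Proposition \ref{petriprop}), so that for general $F$ it holds for every $\ell$. We deduce the Jordan types in \S\ref{stringsec} and the geometry of the loci in \S\ref{locisec}. In \S\ref{detsec} we use the resulting description of the singularities of $H_t$ to show that $H_t$ determines the Hessian matrix, up to constant row and column operations. In \S\ref{formsec} we recover $F$ from this matrix; the weak Lefschetz case $j=2t+1$ needs a separate argument (Lemma \ref{koszullem}). We end with examples and problems in \S\ref{probsec}.

\subsection{Notation.}
We regard $F$ as a linear functional on $R_j$. The corresponding form on $R_1$ is $\ell\mapsto F(\ell^j)$. The ideal $I=\Ann F$ is given by $I_a=\{g\in R_a\mid F(gR_{j-a})=0\}$ for $a\le j$, and $A=R/I$. For general $F$ the algebra $A$ is \emph{compressed}: $I_a=0$ for $a\le j/2$ \cite{Ia}. For $0\le i\le m$ let $M_i(\ell)$ be the symmetric bilinear form on $R_i$ given by
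\begin{equation}\label{Meq}
M_i(\ell)(a,b)=F(ab\,\ell^{j-2i}).
\end{equation}
Its matrix in the monomial basis is a non-zero constant times the $i$-th Hessian matrix of $F$. We denote its kernel by $K_i=K_i(F,\ell)\subset R_i$. When $A$ is compressed, $\dim K_i=\kappa_i(\ell)$.

A \emph{string} of $\ell$ is a homogeneous basis $z,\ell z,\ldots,\ell^{q-1}z$ of a summand in a decomposition of $A$ into cyclic graded $\F[\ell]$-modules. The lengths and initial degrees of the strings do not depend on the decomposition, and form the \emph{Jordan degree type} of $\ell$ \cite[\S 2]{IMM}.

We use two standard facts.
\begin{enumerate}
\item[(D)] For $\kappa\le h$, the symmetric $h\times h$ matrices of corank at least $\kappa$ form an irreducible, normal, Cohen--Macaulay cone of codimension $\binom{\kappa+1}{2}$, whose ideal is generated by minors \cite{Ku}. At a matrix with kernel $K$, the normal space to the matrices of the same rank is $(\Sym^2K)^*$. Suppose that a symmetric $h\times h$ matrix of forms of degree $\delta$ on $\PP^n$ has corank at least $\kappa$ on a scheme that is empty or of codimension $\binom{\kappa+1}{2}$, where $\binom{\kappa+1}{2}\le n$. Then, by \cite{HT}, this scheme is non-empty of degree
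\[
\delta^{\binom{\kappa+1}{2}}\prod_{a=0}^{\kappa-1}\binom{h+a}{\kappa-a}\Big/\binom{2a+1}{a}.
\]
\item[(C)] Let $\varphi\colon X\to\PP^N$ be a finite morphism from an irreducible projective variety, and let $Y\subset\PP^N$ be closed and irreducible with $\dim X>\operatorname{codim}Y$. Then $\varphi^{-1}(Y)$ is connected. Also, an irreducible closed subvariety of $\PP^N$ of dimension greater than $N/2$ has no non-trivial \'etale cover \cite{FH}.
\end{enumerate}

\section{Jordan types of a general Gorenstein algebra.}

\subsection{A Petri condition.}\label{petrisec}

\begin{definition}[Petri pair]\label{petridef}
Let $\ell\in R_1$ be non-zero, and write $S=R/(\ell)$. We call $(F,\ell)$ a \emph{Petri pair} if, for $0\le i\le m$,
\begin{enumerate}[(a).]
\item no non-zero $g\in R_i$ satisfies $F(g\,\ell^{j-2i-1}R_{i+1})=0$, and
\item the multiplication map $\Sym^2K_i\to S_{2i}$ is injective.
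\end{enumerate}
\end{definition}

The ring $S$ is a polynomial ring in $n$ variables. We need an estimate for complete intersections in it.

\begin{lemma}\label{primelem}
Let $i,s\ge1$. In the space of $s$-tuples of elements of $S_i$, the regular sequences that do not generate a prime ideal lie in a closed $\mathrm{GL}_s$-stable subset of codimension at least $n-s-1$.
\end{lemma}
\begin{proof}
We may assume that $s\le n-2$. For a tuple $g=(g_1,\ldots,g_s)$ let $\Sigma(g)\subset\PP^{n-1}$ be the set of common zeros at which the Jacobian matrix has rank less than $s$. Suppose that $g$ is a regular sequence and that $S/(g)$ is not a domain. A normal graded ring with degree zero part $\F$ is a domain, so $S/(g)$ is not normal. It is Cohen--Macaulay of dimension $n-s$, so Serre's criterion gives $\dim\Sigma(g)\ge n-s-2$.

For a fixed point $p$, the condition $p\in\Sigma(g)$ says that $s$ values vanish and that an $s\times(n-1)$ matrix of first derivatives has rank less than $s$. These values and derivatives are independent linear functions of $g$, so the condition has codimension $s+(n-s)=n$. Hence the variety of pairs $(g,p)$ with $p\in\Sigma(g)$ has dimension one less than the space of tuples. Its fibres can have dimension at least $n-s-2$ only over a closed set of codimension at least $n-s-1$.
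\end{proof}

\begin{proposition}\label{petriprop}
For fixed $\ell\ne0$, the set of $F\in R_j^*$ such that $(F,\ell)$ is not a Petri pair has codimension at least $n+1$. Consequently, for general $F$, the pair $(F,\ell)$ is a Petri pair for every $\ell\ne0$.
\end{proposition}
\begin{proof}
For a given non-zero $g\in R_i$, the equation in (a) imposes $h_{i+1}$ independent linear conditions on $F$. As $g$ varies in a projective space of dimension $h_i-1$, condition (a) fails in codimension at least $p_{i+1}+1\ge n+1$.

Now suppose that (a) holds for all indices and that (b) fails for the index $i$. If $\ell g\in K_i$, then $g$ satisfies the equation in (a) for the index $i-1$, so $g=0$. Thus $K_i$ maps isomorphically onto a subspace $\overline K\subset S_i$. Let $\kappa=\dim\overline K$. A quadratic relation between two elements of $S$ factors into linear relations, so the failure of (b) forces $\kappa\ge3$. In particular $i\ge1$.

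Let $s\ge1$ be the height of the ideal $(\overline K)$. If $s=\kappa$, then a basis of $\overline K$ is a regular sequence, hence is algebraically independent, and (b) holds. So $s<\kappa$. A general $s$-dimensional subspace $\overline U\subset\overline K$ is spanned by a regular sequence. The ideal $(\overline U)$ is not prime, because it is strictly contained in the ideal $(\overline K)$ of the same height.

Let $\Omega$ be the set of $s$-dimensional subspaces $U\subset R_i$ having a basis whose image in $S$ is a regular sequence generating a non-prime ideal. By Lemma \ref{primelem},
\[
\dim\Omega\le s(h_i-s)-(n-s-1).
\]
A basis of $U\in\Omega$ is also a regular sequence in $R$. Its only syzygies of degree $2i$ are the Koszul syzygies, so $\dim UR_i=sh_i-\binom s2$. The inclusion $U\subset K_i(F,\ell)$ means that $F$ vanishes on $\ell^{j-2i}UR_i$. Therefore the set
\[
\Gamma=\{(U,F)\in\Omega\times R_j^*\mid U\subset K_i(F,\ell)\}
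\]
has dimension at most $h_j-\binom{s+1}{2}-(n-s-1)$. Over each $F$ under consideration, the fibre of $\Gamma$ contains a dense open subset of the Grassmannian of $s$-dimensional subspaces of $K_i$, which has dimension $s(\kappa-s)$. So for given $i,s,\kappa$ these $F$ form a set of codimension at least
\[
\binom{s+1}{2}+(n-s-1)+s(\kappa-s).
\]
For $s=1$ this equals $n+\kappa-2\ge n+1$. For $s\ge2$ it is at least $\binom{s+1}{2}+n-1\ge n+2$. This proves the first assertion.

The pairs that are not Petri pairs thus form a constructible subset of $R_j^*\times\PP^n$ of dimension less than $\dim R_j^*$. Its projection to $R_j^*$ is not dense.
\end{proof}

\subsection{Strings and non-homogeneous elements.}\label{stringsec}

\begin{lemma}\label{stringlem}
Suppose that $A$ is compressed and that $(F,\ell)$ is a Petri pair. Then the strings of $\ell$ are those listed in Theorem \ref{BNthm}(i).
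\end{lemma}
\begin{proof}
For $a+b\le j$ let $\rho(a,b)$ be the rank of $\ell^{j-a-b}\colon A_a\to A_{j-b}$, and let $\rho(a,b)=0$ if $a$ or $b$ is negative. By Gorenstein duality $\rho(a,b)$ is the rank of the pairing $F(uv\,\ell^{j-a-b})$ on $R_a\times R_b$, so it is symmetric in $a$ and $b$. If $a<b$, then $R_b\supset\ell^{b-a-1}R_{a+1}$, and condition (a) gives $\rho(a,b)=h_a$. Also $\rho(a,a)=h_a-\kappa_a$; for $a=j/2$ this holds with $\kappa_a=0$ because $A$ is compressed.

Now $\rho(a,b)$ counts the strings that begin in degree at most $a$ and end in degree at least $j-b$. So the number that begin in degree $a$ and end in degree $j-b$ is
\[
\rho(a,b)-\rho(a-1,b)-\rho(a,b-1)+\rho(a-1,b-1).
\]
This equals $p_i-\kappa_{i-1}-\kappa_i$ for $(a,b)=(i,i)$, equals $\kappa_i$ for $(a,b)=(i,i+1)$ and $(i+1,i)$, and is zero otherwise.
\end{proof}

In each of these strings the first and last degrees add up to $j-1$, $j$ or $j+1$. This is enough to make higher order terms irrelevant, by the usual weight filtration argument for nilpotent maps. For elements of maximal Jordan type there are related results of E.~Friedlander, J.~Pevtsova and A.~Suslin \cite{FPS}.

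\begin{lemma}\label{locallem}
Let $\A$ be a local Artinian $\F$-algebra with residue field $\F$ and associated graded algebra $A$. Let $\lambda\in\m_\A$ have initial form $\ell\in A_1$. Suppose that in each string of $\ell$ the first and last degrees add up to $j-1$, $j$ or $j+1$. Then $\lambda$ and $\ell$ have the same Jordan type.
\end{lemma}
\begin{proof}
Split the $\m_\A$-adic filtration to identify $\A$ with $A$ as a vector space. Multiplication by $\lambda$ becomes $\ell+\theta$, where $\theta(A_a)\subset A_{\ge a+2}$. Taking initial forms shows that $\rk\lambda^q\ge\rk\ell^q$ for all $q\ge0$.

For the reverse inequality, use the basis of $A$ formed by the strings. If the first and last degrees of a string add up to $\sigma$, give its element of degree $a$ the weight $2a-\sigma$. Then $\ell$ raises weights by $2$. Since any two values of $\sigma$ differ by at most $2$, the map $\theta$ raises weights by at least $2$. So $\lambda^q$ maps the span of the weights $\ge1-q$ into the span of the weights $\ge q+1$. Its rank is therefore at most the number of basis elements of weight $\le-q$ or $\ge q+1$. A string of length $r$ has weights $1-r,3-r,\ldots,r-1$, and contributes $\max(r-q,0)$ to this number. The total is $\rk\ell^q$.
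\end{proof}

\subsection{Geometry of the loci.}\label{locisec}

Let $\mathbb S=\prod_{i=0}^m(\Sym^2R_i)^*$. The orbits of $\mathbb G=\prod_i\mathrm{GL}(R_i)$ on $\mathbb S$ are the sets $O_\kappa$ of tuples of symmetric forms with coranks $\kappa_0,\ldots,\kappa_m$. The orbit $O_\kappa$ has codimension $c(\kappa)$. Define
\[
\mu_F\colon R_1\setminus\{0\}\to\mathbb S,\qquad \mu_F(\ell)=\bigl(M_0(\ell),\ldots,M_m(\ell)\bigr).
\]

\begin{proposition}[Transversality]\label{transprop}
For general $F$ the map $\mu_F$ is transversal to every orbit $O_\kappa$.
\end{proposition}
\begin{proof}
By Proposition \ref{petriprop} there is a dense open set $\mathcal U\subset R_j^*$ over which every pair is a Petri pair. Consider $\mu(F,\ell)=\mu_F(\ell)$ on $\mathcal U\times(R_1\setminus\{0\})$. By (D), the normal space to the orbit at $\mu(F,\ell)$ is $\bigoplus_i(\Sym^2K_i)^*$. The derivative of $\mu$ with respect to $F$, followed by projection to this normal space, is dual to
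\[
\bigoplus_i\Sym^2K_i\longrightarrow R_j,\qquad (q_i)\longmapsto\sum_i q_i\,\ell^{j-2i}.
\]
By condition (b), a non-zero $q_i$ contributes a term that is divisible by exactly the power $\ell^{j-2i}$. These powers are distinct, so the map is injective. Thus $\mu$ is transversal to each $O_\kappa$, and $\mu^{-1}(O_\kappa)$ is smooth.

By generic smoothness, the projection $\mu^{-1}(O_\kappa)\to\mathcal U$ is smooth over a dense open set. For $F$ in this set, every tangent vector to $\mathcal U$ lifts to a tangent vector to $\mu^{-1}(O_\kappa)$ at each point above $F$. So the derivative with respect to $\ell$ alone already maps onto the normal space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BNthm}]
Parts (i) and (iv) follow from Proposition \ref{petriprop} and Lemmas \ref{stringlem} and \ref{locallem}. The partition determines $\kappa$, since the part $j-2i$ occurs exactly $2\kappa_i$ times.

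By Proposition \ref{transprop} the map $\mathbb G\times(R_1\setminus\{0\})\to\mathbb S$ sending $(g,\ell)$ to $g\cdot\mu_F(\ell)$ is smooth, and in particular open. The preimage of a $\mathbb G$-stable subscheme $Y$ is $\mathbb G\times\mu_F^{-1}(Y)$. Let $W_\kappa\subset\PP^n$ be the scheme defined by $\mu_F^{-1}(\overline{O_\kappa})$. As a set, it is the union of the $\Z_{\kappa'}$ with $\kappa'_i\ge\kappa_i$ for all $i$. It follows from (D) that $W_\kappa$, if non-empty, is normal and Cohen--Macaulay of pure codimension $c(\kappa)$, and that $\Z_\kappa$ is smooth and dense in $W_\kappa$. So a non-empty locus has $c(\kappa)\le n$, and of course $\kappa_0\le h_0=1$.

Conversely, suppose that $\kappa_0\le1$ and $c(\kappa)\le n$. Then $\kappa_i<h_i$ for $i\ge1$. Let $W^{(i)}$ be the scheme on which $M_i$ has corank at least $\kappa_i$. By the last paragraph and (D), it is Cohen--Macaulay of codimension $\binom{\kappa_i+1}{2}$, and its degree is the $i$-th factor of \eqref{degeq}. The codimensions add up to at most $n$, so $W_\kappa=\bigcap_iW^{(i)}$ is non-empty. It is a proper intersection of Cohen--Macaulay schemes, so B\'ezout's theorem gives \eqref{degeq}.

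Finally let $c(\kappa)<n$. We show by induction on $i$ that $X_i=W^{(0)}\cap\cdots\cap W^{(i)}$ is irreducible. The scheme $X_0$ is $\PP^n$ or a smooth hypersurface of positive dimension. For $i\ge1$ the matrix $M_i$ vanishes nowhere, because $\binom{h_i+1}{2}>n$. Its entries have positive degree, so it defines a finite morphism from $X_{i-1}$ to the projective space of symmetric matrices. By (C), $X_i$ is connected. It is normal, being one of the schemes $W_{\kappa'}$, so it is irreducible.
\end{proof}

\begin{remark}
In \cite[\S 3.5]{IMM} it is observed that the order on Jordan types given by closures of loci can differ from the dominance order. For linear forms on the general Gorenstein algebra the two orders agree. Indeed, by the proof of Lemma \ref{stringlem}, on $\Z_\kappa$ the rank of $\ell^{j-2i}$ on $A$ is $\kappa_i$ less than its generic value, and all other powers of $\ell$ have their generic rank.
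\end{remark}

\section{The Torelli theorem, examples, and problems.}

\subsection{From the hypersurface to the matrix.}\label{detsec}

Let $N$ be a symmetric matrix of forms on $\PP^n$. Near a point where it has corank $\kappa$, it is congruent to the direct sum of an invertible matrix and a $\kappa\times\kappa$ matrix vanishing at the point. So the multiplicity of $\det N$ there is at least $\kappa$. If $\kappa=2$, then
\begin{equation}\label{nodeeq}
\det N=(\text{unit})\cdot(uv-w^2),
\end{equation}
where $u,v,w$ generate locally the ideal of submaximal minors. The quadratic part of \eqref{nodeeq} has rank three if and only if $du,dv,dw$ are independent.

\begin{proposition}[Uniqueness of the determinantal representation]\label{uniqueprop}
Let $n\ge3$, $h\ge2$ and $\delta\ge1$. Let $M$ be a symmetric $h\times h$ matrix of forms of degree $\delta$ on $\PP^n$ that is transversal to all rank strata of symmetric matrices. If $N$ is any symmetric $h\times h$ matrix of forms of degree $\delta$ with $\det N=\det M$, then $N=\Phi^{\mathsf T}M\Psi$ for some $\Phi,\Psi\in\mathrm{GL}_h(\F)$.
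\end{proposition}
\begin{proof}
Let $H\supset\Sigma\supset\Sigma'$ be the loci where $M$ has corank at least $1$, $2$ and $3$. By transversality and (D), $H$ is a normal, hence irreducible, hypersurface. Its singular locus is $\Sigma$, which is reduced of pure codimension three in $\PP^n$. The locus $\Sigma'$ is empty or of codimension six. At each point of $\Sigma\setminus\Sigma'$, the determinant has multiplicity two and quadratic part of rank three.

\smallskip\noindent
\emph{Step 1: $N$ has corank two along $\Sigma\setminus\Sigma'$.}
The corank is bounded by the multiplicity. So $N$ has corank one on $H\setminus\Sigma$, and corank at most two on $\Sigma\setminus\Sigma'$. Let $\Sigma_N$ be the scheme of submaximal minors of $N$. It is supported in $\Sigma$, and each of its components has codimension at most three, so it is supported on a union of components of $\Sigma$. By \eqref{nodeeq} it is smooth away from $\Sigma'$, hence generically reduced. By (D), $\Sigma_N$ and $\Sigma$ have the same degree. So they have the same support.

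\smallskip\noindent
\emph{Step 2: the cokernels are isomorphic.}
Let $\LL$ and $\LL'$ be the cokernels of $M$ and $N$, viewed as maps $\OO(-\delta)^h\to\OO^h$. They are Cohen--Macaulay $\OO_H$-modules of rank one, hence reflexive, and they are invertible on $H\setminus\Sigma$. The adjugate of $M$ induces a pairing $\LL\otimes\LL\to\OO_H((h-1)\delta)$, which is non-zero wherever the corank is one. The same holds for $N$. Hence
\begin{equation}\label{squareeq}
\LL^{\otimes2}\cong\OO_H((h-1)\delta)\cong\LL'^{\otimes2}\quad\text{on }H\setminus\Sigma.
\end{equation}
At a point of $\Sigma\setminus\Sigma'$ the completed local ring of $H$ is
\[
\F[[u,v,w,y_1,\ldots,y_{n-3}]]/(uv-w^2),
\]
whose class group is $\mathbb Z/2$. The class group of the local ring embeds in that of its completion. By Step 1, both $\LL$ and $\LL'$ need two generators at the point. So both represent the unique non-trivial class, and their stalks are isomorphic.

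It follows that $\mathcal T=\mathcal Hom(\LL,\LL')$ is invertible on $H^\circ=H\setminus\Sigma'$. By \eqref{squareeq} and normality, $\mathcal T^{\otimes2}\cong\OO_{H^\circ}$. So $\OO_{H^\circ}\oplus\mathcal T$ defines an \'etale double cover of $H^\circ$. Grothendieck's purity theorem states that an \'etale cover of a local complete intersection extends across a closed subset of codimension at least three \cite[Exp.~X, 3.3 and 3.4]{SGA2}. Our cover therefore extends to an \'etale cover of $H$. Since $n-1>n/2$, it is trivial by (C). Thus $\mathcal T$ is trivial and $\LL\cong\LL'$ on $H^\circ$. By reflexivity the isomorphism extends to $H$.

\smallskip\noindent
\emph{Step 3.}
Line bundles on $\PP^n$ have no $H^1$, so $M$ and $N$ are both presentation matrices of the graded module $\bigoplus_qH^0(\LL(q))$. They are minimal presentations, as $\delta\ge1$. So they differ by graded automorphisms of the two free modules. Each free module is generated in a single degree, so these automorphisms are constant matrices.
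\end{proof}

\subsection{From the matrix to the form.}\label{formsec}

\begin{lemma}\label{koszullem}
Let $n\ge3$ and $1\le t<j/2$, and let $F$ be general. Suppose that $u_0,\ldots,u_n\in R_t$ satisfy
\begin{equation}\label{koszuleq}
x_au_b-x_bu_a\in I_{t+1}\quad\text{for all }a,b.
\end{equation}
Then there is $w\in R_{t-1}$ such that $u_a=x_aw$ for all $a$.
\end{lemma}
\begin{proof}
If $j\ge2t+2$, then $I_{t+1}=0$, and this follows from unique factorization. Let $j=2t+1$. Condition \eqref{koszuleq} is a system of linear equations for the $u_a$, with coefficients linear in $F$. It always has the $h_{t-1}$-dimensional space of solutions $u_a=x_aw$. By semicontinuity it suffices to find one $F$ for which there are no others. We use a perturbation of the Gaussian moment functional.

Set $x_0=1$, and so identify $R_i$ with the space $V_i$ of polynomials of degree at most $i$ in $x_1,\ldots,x_n$. On $\F[\xi_1,\ldots,\xi_n]$ take the bilinear form for which distinct monomials are orthogonal and $\langle\xi^\alpha,\xi^\alpha\rangle=\alpha!$. Write $\partial_a=\partial/\partial\xi_a$. The operators $T_a=\xi_a+\partial_a$ commute and are self-adjoint. The map
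\[
\iota\colon\F[x_1,\ldots,x_n]\to\F[\xi_1,\ldots,\xi_n],\qquad \iota(g)=g(T_1,\ldots,T_n)\cdot1,
\]
is a linear bijection preserving degrees and leading forms. It satisfies $\langle\iota(gg'),1\rangle=\langle\iota g,\iota g'\rangle$. Let $p=(1,0,0,\ldots,0)$ and $p'=(1,1,0,\ldots,0)$ in $\F^n$. For $g\in V_{2t+1}$, with component $g_{2t+1}$ of degree $2t+1$, put
\[
F(g)=\langle\iota g,1\rangle+g_{2t+1}(p)+g_{2t+1}(p').
\]
The form $F(uv)=\langle\iota u,\iota v\rangle$ on $V_t$ is non-degenerate. So we may define endomorphisms $X_1,\ldots,X_n$ of $V_t$ by
\[
F\bigl((X_au)\,v\bigr)=F(x_auv)\quad\text{for all }u,v\in V_t.
\]
Condition \eqref{koszuleq} now says that $u_a=X_au_0$ and $[X_a,X_b]u_0=0$ for $1\le a,b\le n$. The known solutions are those with $u_0\in V_{t-1}$. Identify $V_t$ with its image under $\iota$. After subtracting a known solution, we may assume that $u=u_0$ is homogeneous of degree $t$ in $\xi$. We must show that $u=0$.

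For $q\in\F^n$ put $e_q=(\sum_aq_a\xi_a)^t/t!$, so that $\langle e_q,v\rangle=v(q)$ for every form $v$ of degree $t$. On these forms define
\[
\pi v=v(p)e_p,\qquad \pi'v=v(p')e_{p'},\qquad C_a=p_a\pi+p'_a\pi'.
\]
Here $p_a,p'_a$ denote coordinates of the two points, so that $C_1=\pi+\pi'$, $C_2=\pi'$, and $C_a=0$ for $a\ge3$. By the definition of $F$, the operator $X_a$ acts as $\xi_a+\partial_a$ in degrees less than $t$, and as $\partial_a+C_a$ in degree $t$. So the component of degree $t$ of the equation $[X_a,X_b]u=0$ is
\begin{equation}\label{roteq}
(\xi_a\partial_b-\xi_b\partial_a)u+[C_a,C_b]u=0.
\end{equation}
Taking $b=3$, we see that $u$ is killed by every $\xi_a\partial_3-\xi_3\partial_a$. These operators generate the Lie algebra $\mathfrak{so}_n$. Hence $u=0$ if $t$ is odd, and $u=\gamma(\xi_1^2+\cdots+\xi_n^2)^{t/2}$ with $\gamma\in\F$ if $t$ is even. In the second case, \eqref{roteq} for $(a,b)=(1,2)$ becomes
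\[
0=[\pi,\pi']u=\frac1{t!}\bigl(u(p')e_p-u(p)e_{p'}\bigr).
\]
As $e_p$ and $e_{p'}$ are independent, $\gamma=u(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Torellithm}]
Let $\delta=j-2t$, and let $M$ and $N$ be the matrices \eqref{Meq} of order $t$ for $F$ and for $G$. By Proposition \ref{transprop}, $M$ is transversal to the rank strata. In particular $\det M$ defines a normal hypersurface, so it is irreducible. The form $\det N$ has the same zero set and the same degree. After scaling $G$ we may therefore assume that $\det N=\det M$.

By Proposition \ref{uniqueprop} there are $\Phi,\Psi\in\mathrm{GL}(R_t)$ such that $G(ab\,\ell^\delta)=F(\Phi a\cdot\Psi b\cdot\ell^\delta)$ for all $\ell$. The powers $\ell^\delta$ span $R_\delta$, so
\begin{equation}\label{FGeq}
G(abc)=F(\Phi a\cdot\Psi b\cdot c)\quad\text{for all }a,b\in R_t,\ c\in R_\delta.
\end{equation}
Let $x,y\in R_1$, $g\in R_{t-1}$, $b\in R_t$ and $c'\in R_{\delta-1}$. Applying \eqref{FGeq} to both sides of the identity $(xg)\cdot b\cdot(yc')=(yg)\cdot b\cdot(xc')$ gives
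\[
F\bigl((y\,\Phi(xg)-x\,\Phi(yg))\cdot\Psi b\cdot c'\bigr)=0.
\]
The products $\Psi b\cdot c'$ span $R_{j-t-1}$. Hence $y\,\Phi(xg)-x\,\Phi(yg)\in I_{t+1}$. By Lemma \ref{koszullem}, applied to $u_a=\Phi(x_ag)$, there is a linear endomorphism $\Phi'$ of $R_{t-1}$ with $\Phi(xg)=x\,\Phi'(g)$ for all $x$ and $g$.

If $t\ge2$, then for $g'\in R_{t-2}$ we have $y\,\Phi'(xg')=\Phi(xyg')=x\,\Phi'(yg')$ in $R$. By unique factorization, $\Phi'(xg')=x\,\Phi''(g')$ for a linear endomorphism $\Phi''$ of $R_{t-2}$. Continuing down to $R_0=\F$, we find that $\Phi$ is a scalar. By symmetry so is $\Psi$. Now \eqref{FGeq} shows that $G$ is a scalar multiple of $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COcor}]
By Theorem \ref{Torellithm} with $t=1$, the Hessian map is generically injective. In characteristic zero such a map is birational onto its image.
\end{proof}

\subsection{Examples and problems.}\label{probsec}

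\begin{example}[Cubic surfaces]
Let $n=j=3$, so that $A$ has Hilbert function $(1,4,4,1)$. Theorem \ref{BNthm} gives five Jordan types, whose loci are classical.
\[
\begin{array}{c|c|l}
\kappa&P_\ell&\text{closure of }\Z_\kappa\\ \hline
(0,0)&(4,2,2,2)&\PP^3\\
(1,0)&(3,3,2,2)&\text{the cubic surface}\\
(0,1)&(4,2,2,1,1)&\text{its Hessian quartic}\\
(1,1)&(3,3,2,1,1)&\text{its parabolic curve, of degree }12\\
(0,2)&(4,2,1^4)&\text{the ten vertices of its Sylvester pentahedron}
\end{array}
\]
\end{example}

\begin{example}[Quintic surfaces]
Let $n=3$ and $j=5$, so that $A$ has Hilbert function $(1,4,10,10,4,1)$. The elements of $\m_A\setminus\m_A^{\,2}$ have exactly ten Jordan types. Eight have all $\kappa_i\le1$. The other two are $(6,4,3^4,2^4)$, at $270$ points of $\PP^3$, and $(6,4^3,2^4,1^4)$, at $165$ points. The non-Lefschetz locus is a surface of degree $10$ with nodes at those $165$ points and no other singularities. By Theorem \ref{Torellithm} this surface determines $A$.
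\end{example}

We close with three cases that the results above do not cover.

\begin{question}
Does Theorem \ref{Torellithm} hold for $n=2$ and $t\ge2$? Here $H_t$ is a smooth plane curve, and has many symmetric determinantal representations. So Proposition \ref{uniqueprop} fails.
\end{question}

\begin{question}
Is there an analogue of Theorem \ref{BNthm} for general complete intersections? It would contain the conjecture of \cite{BMMN} that their non-Lefschetz locus has the expected dimension. The count in Proposition \ref{petriprop} uses that $F$ varies in the whole linear space $R_j^*$.
\end{question}

\begin{question}
Which Jordan types occur for elements of $\m_A^{\,2}$, when $A$ is a general Gorenstein algebra?
\end{question}

\end{document}
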